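\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thrm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
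\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bbh}{[[h]]}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rep}{Rep}

\title[Quantum semisimple coadjoint orbits via the ABRR equation]{Polynomial families of quantum semisimple coadjoint orbits via the ABRR equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoshino's theorem on the universal $2$-cocycle over the moduli space of equivariant Poisson brackets on a semisimple coadjoint orbit. We define the cocycle by one series, which solves the ABRR equation. Its coefficients are visibly polynomials in functions $(1-t_\mu)^{-1}$ on a torus, and the cocycle identity shows that only those $\mu$ which come from roots are needed. The construction uses no deformed quantum enveloping algebras, no Shapovalov determinant and no gluing. It also shows that the coefficient of $h^n$ has degree at most $n$ on the moduli space.
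\end{abstract}

\maketitle

\section{Introduction}

Deformation quantization asks for an associative deformation of an algebra of functions whose commutator is, to first order, a prescribed Poisson bracket. For smooth manifolds, existence and classification are settled by Kontsevich's theorem \cite{Kon}. When a Poisson--Lie group acts, one also wants the corresponding quantum group to act on the deformed algebra, and one wants to know how the deformation varies with the bracket. The model is the family of quantum spheres of Podle\'s \cite{Po}. This paper concerns its generalization to a semisimple coadjoint orbit $L_S\backslash G$, where $G$ is a complex semisimple group and $L_S$ is the Levi subgroup attached to a set $S$ of simple roots.

Let $R$ be the root system, $Q_S$ the lattice spanned by $S$, and $R_S=R\cap Q_S$. The equivariant Poisson brackets on $L_S\backslash G$ are the complex points of an affine scheme $X=X_{L_S\backslash G}$ \cite{Don}. Its coordinate ring $\cO(X)$ is the commutative $\Q$-algebra with generators $\psi_\alpha$, $\alpha\in R\setminus R_S$, and relations
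\begin{align}
 \psi_\alpha+\psi_{-\alpha}&=1, \label{eq:X1}\\
 \psi_\alpha\psi_\beta&=\psi_{\alpha+\beta}(\psi_\alpha+\psi_\beta-1) &&\text{if }\alpha+\beta\in R\setminus R_S,\label{eq:X2}\\
 \psi_\alpha&=\psi_\beta &&\text{if }\alpha-\beta\in Q_S.\label{eq:X3}
\end{align}
The customary coordinates are $\phi_\alpha=2\psi_\alpha-1$.

Donin \cite{Don} quantized all these brackets by proving that certain cohomological obstructions vanish. Where all $\phi_\alpha\neq\pm1$, the scheme $X$ is an open subset of a torus. There Enriquez, Etingof and Marshall \cite{EEM} and Mudrov \cite{Mu} gave explicit quantizations by means of parabolic Verma modules. In \cite{EEM} the poles in the parameter are controlled by the Shapovalov determinant. De Commer \cite{DC} reached further points by deforming the quantum enveloping algebra itself.

Hoshino \cite[Theorem 5.14]{Ho1} obtained an explicit $2$-cocycle with coefficients in $\cO(X)$, and with it a polynomial family of module categories and quantizations over the whole of $X$. (Our numbering of \cite{Ho1} follows the arXiv version of July 2024.) The proof attaches a deformed quantum enveloping algebra to each positive system containing the positive roots of $L_S$. It establishes a PBW theorem for these algebras and solves for maximal vectors in their induced modules, which gives cocycles $\Psi^k_{h,\chi}$ on charts of $X$. Finally it glues the algebras over a toric variety. The later paper \cite{Ho2} uses the same algebras for numerical $q$. We know of no other proof.

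\subsection*{Contents of this paper}
Our aim is to prove Hoshino's theorem by a direct argument, together with a bound on degrees. The precise statement is Theorem \ref{thm:main}.

In Section \ref{sec:generic} we work over the function field of the torus, with characters $t_\mu$. We solve the equation of Arnaudon, Buffenoir, Ragoucy and Roche (ABRR) and check that the solution $\Psi$ is a $2$-cocycle. Two observations then show that $\Psi$ is polynomial.
\begin{enumerate}
\item The equation can be arranged so that the parameter enters only through the functions $(1-t_\mu)^{-1}$. If $\mu$ comes from a root $\alpha$, this function is the coordinate $\psi_\alpha$.
\item If $\mu$ does not come from a root, the cocycle identity determines the degree $\mu$ part of $\Psi$ from terms of lower order in $h$, with rational constants as coefficients. The reason is that the primitive elements of an enveloping algebra lie in the Lie algebra.
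\end{enumerate}

In Section \ref{sec:maximal} we identify $\Psi$ with Hoshino's cocycle at the generic point. In Section \ref{sec:universal} we show that $\cO(X)$ embeds in the function field, and deduce the theorem. In Section \ref{sec:comparison} we characterize the cocycle at each point of $X$ and recover the comparison of cocycles for intermediate Levi subalgebras \cite[Proposition 6.1]{Ho1}.

No result of \cite{Ho1} is used to construct the family or to prove that it is a polynomial $2$-cocycle. One clause of the theorem says that the family specializes to the cocycles $\Psi^k_{h,\chi}$. For that clause we take these cocycles as given, and use only their definition. We do not reprove the results of \cite{Ho1} on the deformed algebras themselves or on their integral forms.

Several ingredients are known. The linear equation and its use in constructing cocycles are due to \cite{ABRR,JKOS}, and our proof of the cocycle identity adapts the three-component argument of \cite{ABRR,ESS}. Nonabelian ABRR equations for classical enveloping algebras appear in \cite{EE}. That fusion operators satisfy the equation is shown in \cite[Section 9]{EV} for the Cartan subalgebra. Fr\o nsdal \cite{Fr} used the cocycle identity as a recursion, and its linearization is a standard tool of Drinfeld \cite{Dr2}. The parabolic set of roots in Section \ref{sec:universal} comes from \cite{KMST} and \cite[Section 5.2]{Ho1}. What we add is the proof of polynomiality from (i) and (ii), with the degree bound and the characterization that follow from it.

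\section{Preliminaries}

Let $\g$ be a split semisimple Lie algebra over $\Q$ with Cartan subalgebra $\h$, roots $R$, positive roots $R^+$ and simple roots $\Pi$. We write $Q$ and $P$ for the root and weight lattices and $\rho$ for the half sum of the positive roots. Short roots have $(\alpha,\alpha)=2$, and $d_\alpha=(\alpha,\alpha)/2$. The root vectors $E_\alpha,F_\alpha$ are normalized so that $[E_\alpha,F_\alpha]$ is the coroot.

Fix $S\subset\Pi$. Let $\frl=\frl_S$ be the Levi subalgebra, $R_S^+=R^+\cap R_S$, and $\frp^\pm=\frl\oplus\fru^\pm$ the two parabolic subalgebras. Put $\Gamma=Q/Q_S$ and let $\Gamma^+$ be the free submonoid generated by $\Pi\setminus S$. The \emph{degree} of an element of weight $\beta\in Q$ is the class $\bar\beta\in\Gamma$. A \emph{root degree} is an element $\bar\alpha$ with $\alpha\in R^+\setminus R_S^+$.

\subsection{Quantum enveloping algebras}
The facts in this section are standard; see \cite[Chapters 6 and 8]{KS} and \cite{Dr1}. Let $U_h(\g)$ be the Drinfeld--Jimbo algebra over $\Q\bbh$, with $q=e^h$, $K_\nu=q^\nu$, antipode $\sS$, counit $\eps$ and coproduct
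\[
 \Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i .
\]
All tensor products over $\Q\bbh$ are $h$-adically completed. A superscript $k$ denotes extension of scalars to $k\bbh$, where $k$ is a commutative $\Q$-algebra. We abbreviate $U_h(\g)\otimes U_h(\g)\otimes U_h(\frl)$ to $U_h(\g\times\g\times\frl)$.

Using the triangular decomposition, we identify $U_h(\g)$ with $U(\g)\bbh$ as a $\Q\bbh$-module. We do this so that the unit and the weights are preserved, the Hopf subalgebras $U_h(\frp^\pm)$ and $U_h(\frl)$ become $U(\frp^\pm)\bbh$ and $U(\frl)\bbh$, and the Hopf structure is the classical one modulo $h$. The coefficient of $h^n$ in $Y$ is denoted by $Y^{(n)}$. The degrees occurring in $U_h(\frp^\pm)$ lie in $\pm\Gamma^+$, and the part of degree zero is $U_h(\frl)$. Hence taking this part is a Hopf algebra map $\pi\colon U_h(\frp^\pm)\to U_h(\frl)$.

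We use leg notation. Commas separate the tensor factors of an element, and juxtaposed indices indicate a coproduct. For example, $x_{23}=1\otimes\Delta(x)$ for $x\in U_h(\g)$, and $Y_{12,3}=(\Delta\otimes\id)(Y)$ for $Y\in U_h(\g)^{\otimes2}$. The map $\pi$ applied to the $i$-th leg is $\pi_i$. A \emph{$2$-cocycle} is an element $\Psi\in U^k_h(\g\times\g\times\frl)$ which is $1$ modulo $h$, commutes with $x_{123}$ for all $x\in U_h(\frl)$, and satisfies
\begin{gather}
 \Psi_{12,3,4}\Psi_{1,2,34}=\Psi_{1,23,4}\Psi_{2,3,4},\label{eq:cocycle}\\
 (\eps\otimes\id\otimes\id)(\Psi)=(\id\otimes\eps\otimes\id)(\Psi)=1.\label{eq:normal}
\end{gather}
A \emph{finite integrable} module is one with a finite basis of weight vectors with weights in $P$. Such modules form the categories $\rep^{\mathrm f}_h\g$ and $\rep^{\mathrm f}_h\frl$, and they separate the elements of $U_h^k(\g\times\g\times\frl)$. A $2$-cocycle is an associativity constraint for the action of the first category on the second.

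\subsection{Universal $R$-matrices and Drinfeld elements}
The universal $R$-matrix $\cR=\sum_i a_i\otimes b_i\in U_h(\frb^+)\otimes U_h(\frb^-)$ has total weight zero. We take all $a_i,b_i$ homogeneous. It satisfies
\[
 \cR\Delta(x)=\Delta^{\op}(x)\cR,\qquad \cR_{12,3}=\cR_{1,3}\cR_{2,3},\qquad \cR_{1,23}=\cR_{1,3}\cR_{1,2},
\]
hence also the Yang--Baxter equation and $\cR^{-1}=(\id\otimes\sS^{-1})(\cR)$. Its part $\sr=\pi_1\cR=\pi_2\cR$ of degree zero is an $R$-matrix for $U_h(\frl)$. Put
\[
 N=\cR^{-1}\sr\in U_h(\frp^+)\otimes U_h(\frp^-).
\]
Then $N$ commutes with $\Delta(U_h(\frl))$, and $\pi_1N=\pi_2N=1$. The first order term of $\cR$ gives
\begin{equation}\label{eq:N first order}
 N=1-2h\sum_{\alpha\in R^+\setminus R_S^+}d_\alpha E_\alpha\otimes F_\alpha+O(h^2).
\end{equation}
The two coproduct formulas give
\begin{equation}\label{eq:N coproduct}
\begin{aligned}
 N_{12,3}&=N_{2,3}N', & N'&:=\sr_{2,3}^{-1}N_{1,3}\,\sr_{2,3},\\
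 N_{1,23}&=N_{1,2}N'', & N''&:=\sr_{1,2}^{-1}N_{1,3}\,\sr_{1,2}.
\end{aligned}
\end{equation}
In particular $\pi_1N_{12,3}=N_{2,3}$ and $\pi_3N_{1,23}=N_{1,2}$.

The Drinfeld element $u=\sum_i\sS(b_i)a_i$ is invertible. It satisfies $\sS^2(x)=uxu^{-1}$ and $\Delta(u)=(\cR_{2,1}\cR_{1,2})^{-1}(u\otimes u)$. Let $u_S$ be the Drinfeld element of $(U_h(\frl),\sr)$. Since $\sS^2$ is also conjugation by $K_{2\rho}$, the elements
\[
 c=u^{-1}K_{2\rho},\qquad \theta=u_S^{-1}K_{2\rho}
\]
are central in $U_h(\g)$ and $U_h(\frl)$ respectively. Moreover $\theta\equiv1$ modulo $h$, and
\begin{equation}\label{eq:theta}
 \Delta(\theta)=(\theta\otimes\theta)\,\sr_{2,1}\sr_{1,2}.
\end{equation}

\section{The generic $2$-cocycle}\label{sec:generic}

\subsection{The ABRR equation}
The lattice $\bar P=P/(P\cap\Q S)$ contains $\Gamma$. Let $\K$ be the field of fractions of its group algebra over $\Q$, and write $e_\nu\in\K$ for the element given by $\nu\in P$. For $\mu\in\Gamma$ put
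\[
 t_\mu=e_{-2\mu},\qquad g_\mu=\frac1{1-t_\mu}\quad(\mu\neq0).
\]
For $\beta\in Q$ we write $t_\beta,g_\beta$ in place of $t_{\bar\beta},g_{\bar\beta}$.

Adjoin to $U^\K_h(\g)$ an invertible grouplike element $T$ such that $TxT^{-1}=t_\mu^{-1}x$ for $x$ of degree $\mu$. Then $T$ commutes with $U_h(\frl)$, and $T^{\otimes n}$ commutes with every tensor of total degree zero. Put $\Theta=T\theta$. It commutes with $U_h(\frl)$ and satisfies \eqref{eq:theta}.

All our uniqueness arguments reduce to the following lemma.

\begin{lemm}\label{lem:unique}
Let $\cV=\bigoplus_{\mu\in\Gamma}\cV_\mu$ be a graded $\K$-vector space. Let $\cA$ be a $\K\bbh$-linear operator on $\cV\bbh$ which, modulo $h$, is multiplication by $t_\mu$ on $\cV_\mu$. Then a fixed point of $\cA$ is determined by its component in $\cV_0\bbh$.
\end{lemm}
\begin{proof}
Suppose that two fixed points with the same component in $\cV_0\bbh$ differ, and let $y=\sum y_\mu$ be the lowest nonzero coefficient of their difference. Then $y_0=0$ and $(1-t_\mu)y_\mu=0$ for all $\mu$. So $y=0$, a contradiction.
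\end{proof}

Put
\[
 \cE=\bigoplus_{\mu\in\Gamma^+}\cE_\mu,\qquad \cE_\mu=U(\frp^+)_\mu\otimes U(\frp^-)_{-\mu}\otimes U(\frl),
\]
and write $Y_{[\mu]}$ for the component of $Y$ in degree $\mu$. Then $\cE_h^k=(k\otimes\cE)\bbh$ is a subalgebra of $U_h^k(\g\times\g\times\frl)$. It is preserved by the operator
\[
 D(Y)=\theta_{23}^{-1}N_{1,2}^{-1}\,Y\,\theta_{23}.
\]
Note that $D$ is defined over $\Q\bbh$ and is the identity modulo $h$.

\begin{prop}\label{prop:ABRR}
There is a unique $\Psi\in\cE_h^\K$ with $\Psi_{[0]}=1$ and
\begin{equation}\label{eq:ABRR}
 \Psi=N_{1,2}\,\Theta_{23}\Psi\,\Theta_{23}^{-1}.
\end{equation}
It commutes with $x_{123}$ for $x\in U_h(\frl)$, and it satisfies \eqref{eq:normal} and
\begin{gather}
 \Psi_{[\mu]}=g_\mu\,(\Psi-D\Psi)_{[\mu]}\qquad(\mu\neq0),\label{eq:recursion}\\
 \Psi=1-2h\sum_{\alpha\in R^+\setminus R_S^+}d_\alpha g_\alpha\, E_\alpha\otimes F_\alpha\otimes1+O(h^2).\label{eq:first order}
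\end{gather}
\end{prop}
\begin{proof}
Equation \eqref{eq:ABRR} says that $t_\mu\Psi_{[\mu]}=(D\Psi)_{[\mu]}$ for all $\mu$. For $\mu=0$ this follows from $\Psi_{[0]}=1$, and for $\mu\neq0$ it is equivalent to \eqref{eq:recursion}. Let $\mathsf G$ be multiplication by $g_\mu$ in each degree $\mu\neq0$ and by zero in degree $0$. The conditions on $\Psi$ now read $\Psi=1+\mathsf G(\id-D)\Psi$. As $\id-D$ is divisible by $h$, their unique solution is
\begin{equation}\label{eq:series}
 \Psi=\sum_{n\ge0}\bigl(\mathsf G(\id-D)\bigr)^n(1).
\end{equation}
Both $\mathsf G$ and $D$ commute with left and right multiplication by $x_{123}$ for $x\in U_h(\frl)$, so $\Psi$ commutes with $x_{123}$. The counit kills all nonzero degrees, which gives \eqref{eq:normal}. Finally $(\id-D)(1)\equiv N_{1,2}-1$ modulo $h^2$, so \eqref{eq:first order} follows from \eqref{eq:N first order}.
\end{proof}

\subsection{The cocycle identity}

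\begin{prop}\label{prop:cocycle}
The element $\Psi$ satisfies \eqref{eq:cocycle}.
\end{prop}

The proof rests on one computation with $R$-matrices.

\begin{lemm}\label{lem:commute}
The elements $N_{12,3}\Theta_{34}$ and $N_{1,23}\Theta_{234}$ commute.
\end{lemm}
\begin{proof}
Recall that $N$ commutes with $\Delta(U_h(\frl))$ and with $T\otimes T$. By \eqref{eq:N coproduct}, the two products to be compared are therefore
\[
 (N_{12,3}N_{1,2})(\Theta_{34}N''\Theta_{234})\quad\text{and}\quad(N_{1,23}N_{2,3})(\Theta_{234}N'\Theta_{34}).
\]
The first factors agree by the Yang--Baxter equations for $\cR$ and $\sr$, since
\begin{align*}
 N_{12,3}N_{1,2}&=\cR_{12,3}^{-1}N_{1,2}\,\sr_{12,3}=(\cR_{1,2}\cR_{1,3}\cR_{2,3})^{-1}\sr_{1,2}\sr_{1,3}\sr_{2,3},\\
 N_{1,23}N_{2,3}&=\cR_{1,23}^{-1}N_{2,3}\,\sr_{1,23}=(\cR_{2,3}\cR_{1,3}\cR_{1,2})^{-1}\sr_{2,3}\sr_{1,3}\sr_{1,2}.
\end{align*}
As $\Theta_{34}$ and $\Theta_{234}$ commute, the second factors agree if $\Omega N'\Omega^{-1}=N''$, where $\Omega=\Theta_{34}^{-1}\Theta_{234}$. By \eqref{eq:theta},
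\[
 \Omega=\Theta_2\,\sr_{34,2}\sr_{2,34}=\sr_{3,2}\,(\Theta_2\sr_{4,2}\sr_{2,4})\,\sr_{2,3}.
\]
The middle factor involves only the legs $2$ and $4$, so $\Omega N'\Omega^{-1}=\sr_{3,2}N_{1,3}\sr_{3,2}^{-1}$. This equals $N''$, because $\sr_{1,2}\sr_{3,2}=\sr_{13,2}$ commutes with $N_{1,3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cocycle}]
We work over $\K\bbh$, in the part of total degree zero of
$U_h(\frp^+)\otimes U_h(\g)\otimes U_h(\frp^-)\otimes U_h(\frl)$.
On this algebra $\pi_1$ and $\pi_3$ are multiplicative. By Lemma \ref{lem:commute}, the operators
\[
 \cA(Z)=N_{12,3}\Theta_{34}Z\Theta_{34}^{-1},\qquad \cB(Z)=N_{1,23}\Theta_{234}Z\Theta_{234}^{-1}
\]
commute. Modulo $h$, the operator $\cA$ is multiplication by $t_\mu$ if the third leg has degree $-\mu$, and $\cB$ is multiplication by $t_\mu$ if the first leg has degree $\mu$. By Lemma \ref{lem:unique}, a fixed point $Z$ of $\cA$ is determined by $\pi_3Z$, and a fixed point of $\cB$ is determined by $\pi_1Z$.

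Put $Y=\Psi_{12,3,4}\Psi_{1,2,34}$ and $Y'=\Psi_{1,23,4}\Psi_{2,3,4}$. Now $\Psi_{1,2,34}$ commutes with $\Theta_{34}$, and $\Psi_{2,3,4}$ commutes with $\Theta_{234}$. Hence applying $\Delta$ to the first or the second leg of \eqref{eq:ABRR} gives $\cA Y=Y$ and $\cB Y'=Y'$. Applying $\Delta$ to the third leg gives
\[
 \pi_3(\cB Y)=N_{1,2}\Theta_{234}\Psi_{1,2,34}\Theta_{234}^{-1}=\Psi_{1,2,34}=\pi_3Y.
\]
Both $\cB Y$ and $Y$ are fixed by $\cA$, so $\cB Y=Y$.

It remains to show that $\pi_1Y$ equals $\pi_1Y'=\Psi_{2,3,4}$. Applying $\pi_1$ to $\cA Y=Y$ shows that $\pi_1Y$ is fixed by $Z\mapsto N_{2,3}\Theta_{34}Z\Theta_{34}^{-1}$. So is $\Psi_{2,3,4}$, and $\pi_3$ sends both elements to $1$. They are equal by Lemma \ref{lem:unique}.
\end{proof}

\subsection{Polynomiality}
By \eqref{eq:series}, the coefficient $\Psi^{(n)}$ is a polynomial of degree at most $n$ in all the $g_\mu$. We now show that the root degrees suffice. Let $A_n\subset\K$ be the $\Q$-span of the products of at most $n$ elements $g_\alpha$ with $\alpha\in R^+\setminus R_S^+$.

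\begin{thrm}\label{thm:polynomial}
For every $n\ge0$ we have $\Psi^{(n)}\in A_n\otimes\cE$.
\end{thrm}

We need the following fact about the undeformed enveloping algebra.

\begin{lemm}\label{lem:primitive}
Let $k$ be a $\Q$-vector space. Suppose that $y\in k\otimes\cE$ satisfies, for the classical coproduct,
\begin{equation}\label{eq:linearized}
 y_{12,3,4}+y_{1,2,34}=y_{1,23,4}+y_{2,3,4}.
\end{equation}
If $y$ vanishes in degree $0$ and in all root degrees, then $y=0$.
\end{lemm}
\begin{proof}
Choosing a basis of $k$, we may assume $k=\Q$. In \eqref{eq:linearized} keep only the components whose first two legs both have degree in $\Gamma^+\setminus\{0\}$. The second legs of $y_{1,2,34}$ and $y_{1,23,4}$ lie in $U(\frp^-)$, and the first leg of $y_{2,3,4}$ is $1$. So only $y_{12,3,4}$ contributes. We get $(\bar\Delta\otimes\id\otimes\id)(y)=0$, where $\bar\Delta$ is the part of the coproduct of $U(\frp^+)$ in which both degrees are nonzero.

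By the classical PBW theorem, an element $x\in U(\frp^+)_\mu$ with $\mu\ne0$ can be written as $\sum_i x_il_i$, with $x_i\in U(\fru^+)_\mu$ and linearly independent $l_i\in U(\frl)$. Then
\[
 \bar\Delta(x)=\sum_i\bigl(\Delta(x_i)-x_i\otimes1-1\otimes x_i\bigr)\Delta(l_i).
\]
The $\Delta(l_i)$ are linearly independent, so by PBW again $\bar\Delta(x)=0$ forces each $x_i$ to be primitive. Thus $x_i\in\fru^+$, and $x=0$ unless $\mu$ is a root degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polynomial}]
We use induction on $n$, starting from $\Psi^{(0)}=1$. Let $n\geq1$ and let $y$ be the image of $\Psi^{(n)}$ in $(\K/A_n)\otimes\cE$. It vanishes in degree $0$.

The coefficient of $h^n$ in $\Psi-D\Psi$ is a $\Q$-linear function of $\Psi^{(0)},\dots,\Psi^{(n-1)}$, so it lies in $A_{n-1}\otimes\cE$. By \eqref{eq:recursion}, $y$ vanishes in all root degrees.

Now take the coefficient of $h^n$ in \eqref{eq:cocycle}. The terms that contain $\Psi^{(n)}$ are the four terms of \eqref{eq:linearized}, with $\Psi^{(n)}$ in place of $y$. Every other term is $\Q$-bilinear in some $\Psi^{(a)}$ and $\Psi^{(b)}$ with $a,b<n$ and $a+b\le n$, so its coefficients lie in $A_n$. Therefore $y$ satisfies \eqref{eq:linearized}, and $y=0$ by Lemma \ref{lem:primitive}.
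\end{proof}

\begin{rema}
The first cancellation occurs for $\g=\mathfrak{sl}_2$ and $S=\emptyset$. There \eqref{eq:recursion} gives
$\Psi^{(2)}_{[2\alpha]}=g_{2\alpha}(4g_\alpha-2)\,E^2\otimes F^2\otimes1$, and indeed $g_{2\alpha}(4g_\alpha-2)=2g_\alpha^2$.
\end{rema}

\section{$S$-maximal vectors and twisted parabolic induction}\label{sec:maximal}

This section is needed only to match $\Psi$ with the cocycles of \cite{Ho1}. A vector in a module is \emph{$S$-maximal} if it is killed by all homogeneous elements of $U_h(\frp^+)$ of nonzero degree. The same term is used for the variants of this algebra below.

\subsection{The cocycles on the charts}
We recall the definition from \cite[Sections 3 and 4]{Ho1}. Let $R_0^+$ be a positive system containing $R_S^+$, and let $Q_0^+$ be the monoid it generates. A \emph{regular pair} $(k,\chi)$ consists of a commutative $\Q$-algebra $k$ and a monoid homomorphism $\chi\colon-2Q_0^+\to k$ such that
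\[
 \chi_{-2\alpha}=1\quad(\alpha\in R_S^+),\qquad 1-\chi_{-2\alpha}\in k^\times\quad(\alpha\in R_0^+\setminus R_S^+).
\]
For example, the elements $e_\nu$ define a regular pair $(\K,e)$.

Put $s=q^{1/2\ell}$, where $\ell$ is the least positive integer with $\ell(P,P)\subset\Z$. In $U_q(\g)\otimes\Z[P]$, write $e_\nu$ also for the basis of $\Z[P]$. Consider the $\Z[s^{\pm2}][-2Q_0^+]$-subalgebra generated by the elements
\[
 (q^{d_\alpha}-q^{-d_\alpha})E_\alpha K_\alpha^{-1}\quad(\alpha\in R^+),\qquad e_{-\nu}K_\nu\quad(\nu\in P),
\]
\[
 F_\alpha^{(n)}\quad(\alpha\in R^+\cap R_0^+),\qquad e_{2\alpha}^nF_\alpha^{(n)}\quad(\alpha\in R^+\setminus R_0^+).
\]
Here $E_\alpha$ and $F^{(n)}_\alpha$ are suitable quantum root vectors and their divided powers. The deformed quantum enveloping algebra is the base change of this subalgebra to $k\bbh$ along $\chi$, with logarithms of the $e_{-\nu}K_\nu$ adjoined. The coproduct makes it a left comodule algebra.

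Let $V\in\rep_h^{\mathrm f}\frl$. The generators of the deformed parabolic subalgebra act on $V$ through $\pi$, with each $e_\nu$ replaced by $1$. Let $M(V)$ be the induced module. It is graded by $-\Gamma^+$, and we write $\tp\colon M(V)\to V$ for the projection to degree zero. For $W\in\rep_h^{\mathrm f}\g$ and $x\in W\otimes V$, let $\Phi_{W,V}(x)\in W\otimes M(V)$ be the unique $S$-maximal vector which $\id\otimes\tp$ sends to $x$. This defines a module map $\Phi_{W,V}\colon M(W\otimes V)\to W\otimes M(V)$. Then $\Psi^k_{h,\chi}$ is the element that acts on each $W\otimes W'\otimes V$ as the \emph{fusion operator}
\begin{equation}\label{eq:fusion}
 \sF(x)=(\id\otimes\id\otimes\tp)(\id\otimes\Phi_{W',V})\Phi_{W,W'\otimes V}(x).
\end{equation}
We use two consequences of this definition.
\begin{itemize}
\item[(a)] A homomorphism $f\colon k\to k'$ carries $\Psi^k_{h,\chi}$ to $\Psi^{k'}_{h,f\chi}$. Indeed, the algebra and the induced modules for $(k',f\chi)$ are obtained by base change, and $f$ carries an $S$-maximal vector with top component $x$ to one with top component $f(x)$.
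\item[(b)] For the pair $(\K,e)$, after inverting $h$, the module $M(V)$ is an ordinary parabolic Verma module over $U_q(\g)$. It is induced from $V$ with $K_\nu$ acting as $e_\nu K_\nu$. Indeed, the generators above are then the usual ones up to invertible scalars.
\end{itemize}

\subsection{Identification at the generic point}

\begin{prop}\label{prop:generic}
For every positive system $R_0^+\supset R_S^+$ we have $\Psi^\K_{h,e}=\Psi$.
\end{prop}

We begin with the action of the central element $c$ on maximal vectors.

\begin{lemm}\label{lem:maximal}
Let $W$ and $M$ be topologically free $U_h^\C(\g)$-modules, and let $m\in W\otimes M$ be $S$-maximal. Then $c_2m=N\theta_2m$. In particular, $c$ acts as $\theta$ on the $S$-maximal vectors of $M$.
\end{lemm}
\begin{proof}
We have $\sum_j\Delta^{\op}(a_j)\otimes b_j=\cR_{2,3}\cR_{1,3}=\sum_{i,j}a_j\otimes a_i\otimes b_ib_j$. Therefore
\[
 \sum_j(1\otimes\sS(b_j))\Delta^{\op}(a_j)=\sum_ja_j\otimes\sS(b_j)u=(1\otimes u)\cR^{-1}.
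\]
Apply this to $\cR m$. Since $\Delta^{\op}(a_j)\cR m=\cR\Delta(a_j)m$, only the $a_j$ of degree zero contribute. By the same identity for $(U_h(\frl),\sr)$, these terms sum to $(1\otimes u_S)\sr^{-1}$. Thus $(1\otimes u)m=(1\otimes u_S)N^{-1}m$. Multiplying by $1\otimes K_{2\rho}^{-1}$ gives $c_2^{-1}m=\theta_2^{-1}N^{-1}m$, which is the first claim because $c$ is central. For the second claim take $W$ trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Fix $W,W',V$, and let $T$ act on vectors of weight $\nu$ by $e_{2\nu}$. We claim that the fusion operator satisfies
\begin{equation}\label{eq:fusion ABRR}
 \sF\,\Theta_{23}=N_{1,2}\Theta_{23}\,\sF .
\end{equation}
Suppose this holds. Grade the weight-preserving endomorphisms of $W\otimes W'\otimes V$ by the amount by which they shift the degree in $W$. The part of $\sF$ of degree zero is the identity, since every term of $\Phi_{W,W'\otimes V}(x)$ other than $x$ raises the degree in $W$. Then \eqref{eq:ABRR} and Lemma \ref{lem:unique} show that $\Psi$ acts as $\sF$, which proves the proposition.

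To prove \eqref{eq:fusion ABRR}, we first realize $e$ as a character of the form $q^\lambda$, so that Lemma \ref{lem:maximal} applies. After inverting $h$, the modules $W,W',V$ have forms over $\Q(s)$, on which $N$ and $\theta$ act by matrices over $\Q(s)$. By (b), the vectors $\Phi(x)$ are the unique solutions of linear systems over the subfield $\K(s)$ of $\K((h))$. So \eqref{eq:fusion ABRR} is an identity of matrices over $\K(s)$, and we may check it in any extension of this field.

Choose $\lambda\in\C\otimes P$ orthogonal to $S$ such that $1$ and the numbers $(\lambda,\alpha)$, $\alpha\in\Pi\setminus S$, are linearly independent over $\Q$. Distinct exponentials are linearly independent, so $e_\nu\mapsto q^{(\lambda,\nu)}$ defines an embedding of $\K(s)$ into $\C((h))$ over $\Q(s)$. The weight spaces of $M(V)$ now become those of the $U^\C_h(\g)$-module induced from $V\otimes\C_\lambda$, with $h$ inverted. By \eqref{eq:theta}, the element $\theta$ acts on $W'\otimes V\otimes\C_\lambda$ as a nonzero scalar times the action of $\Theta$ on $W'\otimes V$. Writing $V$ for $V\otimes\C_\lambda$ from now on, we must prove \eqref{eq:fusion ABRR} with $\theta$ in place of $\Theta$.

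Let $\Phi=\Phi_{W,W'\otimes V}$. The vector $c_2\Phi(x)$ is $S$-maximal, and its top component is $\theta_{23}x$ by the second claim of Lemma \ref{lem:maximal}. So it equals $\Phi(\theta_{23}x)$, and the first claim gives
\[
 \Phi(\theta_{23}x)=N\theta_2\,\Phi(x)\quad\text{in }W\otimes M(W'\otimes V).
\]
The map $(\id\otimes\tp)\Phi_{W',V}\colon M(W'\otimes V)\to W'\otimes V$ is $U_h(\frp^-)$-linear, where $U_h(\frp^-)$ acts on $V$ through $\pi$. Apply it to the second factor. Since $\pi_3N_{1,23}=N_{1,2}$, we obtain $\sF\theta_{23}x=N_{1,2}\theta_{23}\sF x$.
\end{proof}

\section{The universal family of $2$-cocycles}\label{sec:universal}

\subsection{The coordinate ring of the moduli space}
The elements $g_\alpha$ satisfy \eqref{eq:X1}--\eqref{eq:X3}. For \eqref{eq:X2} this is the identity $g_\alpha+g_\beta-1=(1-t_{\alpha+\beta})g_\alpha g_\beta$. So there is a homomorphism
\[
 \iota\colon\cO(X)\longrightarrow\K,\qquad\psi_\alpha\longmapsto g_\alpha .
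\]
For any positive system $R_0^+$, let $B(R_0^+)\subset\K$ be the $\Q$-subalgebra generated by the $t_\alpha$ with $\alpha\in R_0^+$ and the $g_\alpha$ with $\alpha\in R_0^+\setminus R_S$. It contains the image of $\iota$, by \eqref{eq:X1}.

\begin{lemm}\label{lem:chart}
Let $k$ be a commutative $\Q$-algebra and $x\colon Q_0^+\to k$ a monoid homomorphism. Suppose that $x_\alpha=1$ for $\alpha\in R_0^+\cap R_S$ and $1-x_\alpha\in k^\times$ for $\alpha\in R_0^+\setminus R_S$. Then $t_\mu\mapsto x_\mu$ defines a homomorphism $B(R_0^+)\to k$.
\end{lemm}
\begin{proof}
Suppose that $\mu,\nu\in Q_0^+$ have the same class in $\Gamma$. The set $R_0^+\cap R_S$ generates the group $Q_S$, so $\mu+\sigma=\nu+\sigma'$ for some sums $\sigma,\sigma'$ of its elements. Hence $x_\mu=x_\nu$. Thus $x$ defines a homomorphism on the monoid algebra of the image of $Q_0^+$ in $\Gamma$. The ring $B(R_0^+)$ is the localization of this algebra at the elements $1-t_\alpha$, $\alpha\in R_0^+\setminus R_S$.
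\end{proof}

\begin{prop}\label{prop:injective}
The homomorphism $\iota$ is injective.
\end{prop}
\begin{proof}
It suffices to show that the localization map $\cO(X)\to\cO(X)_\frm$ factors through $\iota(\cO(X))$ for each maximal ideal $\frm$. Put
\[
 C=R_S\cup\{\alpha\in R\setminus R_S\mid\psi_\alpha\notin\frm\}.
\]
For $\alpha\in C$ define $x_\alpha\in\cO(X)_\frm$ by $x_\alpha=1$ if $\alpha\in R_S$, and $x_\alpha=1-\psi_\alpha^{-1}$ otherwise. We claim that if $\alpha,\beta\in C$ and $\alpha+\beta\in R$, then $\alpha+\beta\in C$ and $x_{\alpha+\beta}=x_\alpha x_\beta$. If $\alpha$ or $\beta$ lies in $R_S$, this follows from \eqref{eq:X3}. Otherwise
\[
 x_\alpha x_\beta=1-\frac{\psi_\alpha+\psi_\beta-1}{\psi_\alpha\psi_\beta}.
\]
If $\alpha+\beta\in R_S$, the numerator vanishes by \eqref{eq:X3} and \eqref{eq:X1}. If not, \eqref{eq:X2} shows that $\psi_{\alpha+\beta}\notin\frm$ and that the fraction is $\psi_{\alpha+\beta}^{-1}$. This proves the claim.

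So $C$ is a closed set of roots, and $C\cup(-C)=R$ by \eqref{eq:X1}. Such a set contains a positive system $R_0^+$ \cite[Chapter VI, \S1, Proposition 20]{Bou}. Every root in $R_0^+$ is a sum of simple roots of $R_0^+$ whose partial sums are roots. By the claim, $(x_\alpha)_{\alpha\in R_0^+}$ therefore extends to a monoid homomorphism on $Q_0^+$. Lemma \ref{lem:chart} gives a homomorphism $B(R_0^+)\to\cO(X)_\frm$ which sends $g_\alpha$ to $(1-x_\alpha)^{-1}=\psi_\alpha$ for $\alpha\in R_0^+\setminus R_S$. Its composite with $\iota$ is the localization map.
\end{proof}

\subsection{Construction of the family}
For a commutative $\Q$-algebra $k$ put $\cO(X(k))=k\otimes\cO(X)$. By Lemma \ref{lem:chart}, a regular pair $(k,\chi)$ for $R_0^+$ gives a homomorphism $B(R_0^+)\to k$ with $t_\mu\mapsto\chi_{-2\mu}$. Composing with $\iota$ we get a $k$-algebra homomorphism
\[
 \ev_\chi\colon\cO(X(k))\longrightarrow k,\qquad\psi_\alpha\longmapsto(1-\chi_{-2\alpha})^{-1}\quad(\alpha\in R_0^+\setminus R_S^+).
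\]
The following is \cite[Theorem 5.14]{Ho1}, with (iii) added.

\begin{thrm}\label{thm:main}
For every commutative $\Q$-algebra $k$ there is a $2$-cocycle $\Psi^k_{h,\phi}\in U_h^{\cO(X(k))}(\g\times\g\times\frl)$ with the following properties.
\begin{enumerate}
\item For every positive system $R_0^+\supset R_S^+$ and every regular pair $(k,\chi)$, the map $\ev_\chi$ sends $\Psi^k_{h,\phi}$ to $\Psi^k_{h,\chi}$. No other element has this property.
\item It has the expansion
\[
 \Psi^k_{h,\phi}=1-h\sum_{\alpha\in R^+\setminus R_S^+}d_\alpha(\phi_\alpha+1)\,E_\alpha\otimes F_\alpha\otimes1+O(h^2).
\]
\item Its coefficient of $h^n$ is a polynomial of degree at most $n$ in the $\phi_\alpha$, defined over $\Q$.
\end{enumerate}
\end{thrm}
\begin{proof}
By Theorem \ref{thm:polynomial} and Proposition \ref{prop:injective}, the element $\Psi$ is the image under $\iota$ of a unique element $\Psi_{h,\phi}\in\cE_h^{\cO(X)}$, and this element satisfies (iii). Since $\iota$ is injective, Propositions \ref{prop:ABRR} and \ref{prop:cocycle} show that it is a $2$-cocycle and satisfies (ii). Let $\Psi^k_{h,\phi}$ be its extension of scalars to $k$.

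Let $(k,\chi)$ be a regular pair for $R_0^+$ and put $B=B(R_0^+)$. Then $(B,e)$ is also a regular pair. By (a) and Proposition \ref{prop:generic}, the inclusion $B\subset\K$ carries $\Psi^B_{h,e}$ to $\Psi$. Hence $\Psi^B_{h,e}=\iota(\Psi_{h,\phi})$. By (a) again, the homomorphism $B\to k$ carries $\Psi^B_{h,e}$ to $\Psi^k_{h,\chi}$. This proves the first half of (i).

For uniqueness, suppose that $f\in k\otimes\cO(X)$ is killed by all $\ev_\chi$. Expand $f$ in a $\Q$-basis of $k$. Via $\iota$, each coordinate is a rational function on the torus $\operatorname{Spec}\Q[\Gamma]$. It vanishes at all rational points where $t_\alpha\neq1$ for every $\alpha\in R\setminus R_S$, since these points give regular pairs. They are Zariski dense, so $f=0$.
\end{proof}

In particular, twisting the associativity constraint by $\Psi_{h,\phi}$ makes $\rep^{\mathrm f}_h\frl$ into a family of left $\rep^{\mathrm f}_h\g$-module categories, polynomial in $\phi\in X$, whose fusion rule does not depend on $\phi$.

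\begin{rema}
The family of quantizations of $\cO(L_S\backslash G)$ is obtained from $\Psi_{h,\phi}$ by the Peter--Weyl construction recalled in \cite[Section 4.4]{Ho1}. That construction uses only the properties of a $2$-cocycle and the expansion (ii).
\end{rema}

\section{Comparison theorem}\label{sec:comparison}

The proof of polynomiality also describes the cocycle at any one point of $X$, without reference to a chart or to nearby points.

\begin{prop}\label{prop:characterization}
Let $f\colon\cO(X)\to k$ be a homomorphism of $\Q$-algebras. Then $f(\Psi_{h,\phi})$ is the only $2$-cocycle $Y\in\cE_h^k$ such that $Y_{[0]}=1$ and
\begin{equation}\label{eq:root equations}
 Y_{[\bar\alpha]}=f(\psi_\alpha)\,(Y-DY)_{[\bar\alpha]}\qquad(\alpha\in R^+\setminus R_S^+).
\end{equation}
\end{prop}
\begin{proof}
The element $f(\Psi_{h,\phi})$ has these properties by \eqref{eq:recursion}. Suppose that two solutions agree modulo $h^n$, where $n\ge1$, and let $y$ be the coefficient of $h^n$ in their difference. Then $y$ vanishes in degree $0$, vanishes in the root degrees by \eqref{eq:root equations}, and satisfies \eqref{eq:linearized} by \eqref{eq:cocycle}. So $y=0$ by Lemma \ref{lem:primitive}.
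\end{proof}

Now let $S\subset S_0\subset\Pi$, with Levi subalgebra $\frl_0$ and Levi subgroup $L_0$ attached to $S_0$. All of the above applies to $\frl_0$ in place of $\g$, with the same $\theta$. The $R$-matrix of $\frl_0$ is the part of $\cR$ whose legs have degree in $\Gamma_0=Q_{S_0}/Q_S$. We obtain an operator $D^0$ and a $2$-cocycle $\Psi^0$ over $\cO(X_{L_S\backslash L_0})$. Define $p\colon\cO(X)\to\cO(X_{L_S\backslash L_0})$ by
\[
 p(\psi_\alpha)=
 \begin{cases}
 \psi_\alpha&(\alpha\in R_{S_0}\setminus R_S),\\
 0&(\alpha\in R^+\setminus R_{S_0}),\\
 1&(-\alpha\in R^+\setminus R_{S_0}).
 \end{cases}
\]
This clearly respects \eqref{eq:X1} and \eqref{eq:X3}. With $\gamma=-\alpha-\beta$, relation \eqref{eq:X2} reads $\psi_\alpha\psi_\beta\psi_\gamma+\psi_{-\alpha}\psi_{-\beta}\psi_{-\gamma}=0$. If $\alpha,\beta,\gamma$ do not all lie in $R_{S_0}$, then those outside $R_{S_0}$ include a positive and a negative root, so $p$ kills both products. Hence $p$ is well defined.

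\begin{coro}[{cf.\ \cite[Proposition 6.1]{Ho1}}]
We have $p(\Psi_{h,\phi})=\Psi^0$.
\end{coro}
\begin{proof}
We check \eqref{eq:root equations} for $Y=\Psi^0$ and $f=p$. If a sum of elements of $\Gamma^+$ lies in $\Gamma_0$, then so does each summand. Hence $D\Psi^0$ and $D^0\Psi^0$ agree in all degrees that lie in $\Gamma_0$, and the equation holds for $\alpha\in R_{S_0}$. For the other $\alpha$, both sides are zero. The claim follows from Proposition \ref{prop:characterization}.
\end{proof}

\end{document}
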